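\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\D{\mathbb D}\def\R{\mathbb R}
\def\cE{\mathcal E}\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cA{\mathcal A}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Finiteness of double dimer loops on planar hyperbolic triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Temperleyan double dimer model has no bi-infinite path on any transient, one ended, bounded degree triangulation, whichever boundary point the removed vertex converges to. Ray proved this for reversible nonamenable triangulations and almost every boundary point. We obtain the same conclusion for reversible CP hyperbolic triangulations of finite mean degree, which may be amenable and have unbounded degrees.

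The proof includes a Russo--Seymour--Welsh type circuit estimate for double dimers on all bounded degree circle packings in the disc. It combines the FKG inequality, Wilson's algorithm and Kenyon's $SL_2$ determinant.
\end{abstract}

\section{Introduction and main results}

Two independent dimer covers of an infinite graph differ along finite loops and, possibly, bi-infinite paths. This article concerns the question, studied by Ray \cite{Ray} and Li \cite{Li}, of whether such paths occur on Temperleyan graphs in the hyperbolic plane.

Let $\Gamma$ be a simple, one ended planar triangulation which is \textbf{CP hyperbolic}, meaning that it has a circle packing whose carrier is the unit disc $\D$. Draw $\Gamma$ with straight edges between the centres of the circles. The \textbf{Temperleyan graph} $G$ has a black vertex at each vertex of $\Gamma$ (primal) and at the centroid of each triangle (dual). It has a white vertex at the midpoint of each edge, joined to the two ends of the edge and to the two adjacent centroids. We reserve the word \emph{face} for the quadrangles of $G$.

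The \textbf{cell} of a primal vertex is the union of the closed faces around it. A \textbf{domain} is a finite union $\Omega$ of cells which is homeomorphic to a closed disc. After one dual vertex on $\partial\Omega$, the \textbf{root}, is removed, $G\cap\Omega$ has dimer covers. Let $\Omega_n$ be domains increasing to $\D$. For $x\in\partial\D$, let $x_n$ be the first point of $\partial\Omega_n$ on the radius from $0$ to $x$. Let $\mu^x_n$ be the uniform dimer measure in $\Omega_n$ with the root next to $x_n$.

We work under either of two hypotheses.
\begin{itemize}
\item[(B)] $\Gamma$ has degrees at most $\Delta<\infty$. In this case CP hyperbolicity is equivalent to transience \cite{HS}.
\item[(R)] $(\Gamma,\rho)$ is a reversible random rooted triangulation with $\E\deg(\rho)<\infty$.
\end{itemize}
Under (R), our statements hold for almost every $\Gamma$, simultaneously for all boundary points. An example is the degree-biased hyperbolic Poisson--Delaunay triangulation, see \cite{AHNR}.

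\begin{thm}\label{thm:limit}
Assume (B) or (R). For every $x\in\partial\D$, the measures $\mu_n^x$ converge weakly to a measure $\mu^x$ on dimer covers of $G$, which does not depend on the exhaustion.
\end{thm}

Under (B) this is the measure constructed in \cite[Theorem 1.1]{Ray}. Our main result is the following.

\begin{thm}\label{thm:main}
Assume (B) or (R). Let $x,x'\in\partial\D$, and let $M\sim\mu^x$ and $M'\sim\mu^{x'}$ be independent.
\begin{enumerate}[a.]
\item If $x=x'$, then almost surely $M\triangle M'$ contains no bi-infinite path.
\item If $x\ne x'$, then almost surely $M\triangle M'$ contains a bi-infinite path whose ends converge to $x$ and $x'$.
\end{enumerate}
\end{thm}

Ray \cite[Theorem 1.2]{Ray} proved part a when $\Gamma$ is at once reversible, nonamenable and of bounded degree, and $x$ lies in a set of full harmonic measure. He predicted that every $x$ should work, and conjectured that CP hyperbolicity should suffice \cite[Conjecture 5.1]{Ray}. Theorem \ref{thm:main} removes nonamenability and the exceptional set of boundary points. It also removes reversibility when the degrees are bounded, and replaces bounded degree by finite mean degree in the reversible case. The cases of the conjecture which remain are described in Section \ref{sec:open}.

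Li \cite{Li} treats transient $3$-connected planar graphs of bounded degree. That paper obtains the absence of infinite contours for a different boundary condition, with two convex white corners, and for the Temperleyan one under further technical assumptions. For triangulations, Theorem \ref{thm:main} needs no further assumption, and case (R) allows unbounded degrees, which neither paper does. We do not use the double dimer theorems of \cite{Ray,Li}.

Under (B) the packing may contain arbitrarily large flat regions. There one has to control long thin excursions of loops, which height correlations do not detect. We do this with the next estimate. For two dimer covers of $\Omega$ with the same root, let $H$ be the difference of their height functions, normalized to vanish outside $\Omega$.

\begin{thm}\label{thm:rsw}
Assume (B). There are $\kappa,c>0$, depending only on $\Delta$, with the following property. Let $\Omega$ be a domain with any root, let $y$ be an interior point of one of its faces, and let $d=\dist(y,\partial\Omega)$. Suppose that $B(y,\kappa d)$ contains at least two vertices of $\Gamma$. Then, for two independent uniform dimer covers, with probability at least $c$ there is a circuit around $y$ in $\bar B(y,2\kappa d)\setminus B(y,\kappa d)$ on which $H\ge1$.
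\end{thm}

Thin excursions are also the obstacle to proving that double dimer loops converge as curves. This obstacle was recently overcome for the square lattice in the half-plane \cite{OAI}, and then for the Aztec diamond \cite{LiA}. Both papers obtain crossing estimates by diagonalizing a transfer matrix, a tool which a general triangulation does not offer.

\subsection{Outline of the proof}
We first give the two covers different roots, at the two ends of a boundary arc $I$. They then differ along a path joining the roots. The region $R$ between this path and $I$ is an increasing function of the height difference, and the probability that it contains a given face is exactly the harmonic measure of $I$.

Away from $I$, this lets us find cutsets which $R$ meets in a bounded expected number of blocks. Under (R) a block is a single face, and the bound comes from mass transport. Under (B) a block is a ball of fixed hyperbolic size, and we need Theorem \ref{thm:rsw}. The FKG inequality and L\'evy's zero-one law then show that positive clusters accumulate only on $I$. No finite energy property is needed. Finally we shrink $I$ to the point $x$.

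Theorem \ref{thm:rsw} is proved by induction on scales. Suppose that at a small scale there is likely to be a circuit with $H>-m$. Making a spanning tree branch spiral raises this circuit to height $m$, at a cost $e^{-Cm}$. Two such circuits, attached to a crossing of $\{H\ge m\}$ at a larger scale, force $m$ loops to surround two given points. By Kenyon's determinant \cite{Ken} this has probability at most $C^m/m!$. So the crossing is unlikely, which closes the induction.

\section{Background}

\subsection{Random walk and reversible random graphs}
Write $\cE(u,u')=\sum_e\nabla u(e)\nabla u'(e)$ and $\cE(u)=\cE(u,u)$. If $u$ is the potential of a unit current flow between two vertices of a finite graph, then the flux through each level is one. Therefore
\begin{equation}\label{eq:flux}
|\nabla u|\le1,\qquad \cE\big((u\vee\beta_-)\wedge\beta_+\big)\le\beta_+-\beta_-\quad\text{for }\beta_-\le\beta_+ .
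\end{equation}
Let $g(u,v)$ be the expected number of visits to $v$ by simple random walk $X$ on $\Gamma$ from $u$, divided by $\deg v$. It is symmetric. It is the increasing limit of the Green functions $g_n$ of the walk killed on leaving $\Omega_n$, to which \eqref{eq:flux} applies.

A random rooted graph is \textbf{reversible} if $(\Gamma,\rho,X_1)$ and $(\Gamma,X_1,\rho)$ have the same law. Under (R), biasing by $1/\deg\rho$ gives an equivalent law, with expectation $\mathbf E$, which has $\mathbf E\deg(\rho)^2<\infty$. This law is unimodular: it satisfies the mass transport principle $\mathbf E\sum_vF(\rho,v)=\mathbf E\sum_vF(v,\rho)$ for isomorphism invariant $F\ge0$. By ergodic decomposition we may assume that it is ergodic.

\begin{thm}[\cite{BS}; {\cite[Theorems 1.1, 1.3 and 3.2]{AHNR}}]\label{thm:walk}
Under (B) or (R), the walk converges almost surely to a point $X_\infty\in\partial\D$, whose law has full support and no atoms. Under (R) there is moreover a nonempty random subgraph $\omega$, with $(\Gamma,\rho,\omega)$ unimodular and ergodic, whose Cheeger constant is positive.
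\end{thm}

By Cheeger's inequality \cite[Chapter 6]{LP}, there is then a deterministic $C$ such that
\begin{equation}\label{eq:cheeger}
\sum_{v\in\omega}u(v)^2\le C\cE(u)\qquad\text{for all finitely supported }u.
\end{equation}
For an arc $I\subset\partial\D$ we put $\theta_I(v)=\P_v(X_\infty\in I)$.

\subsection{Temperleyan graphs, height function and windings}\label{sec:height}
Fix a domain $\Omega$, and write $[a,a']$ for the anticlockwise arc of $\partial\Omega$ from $a$ to $a'$. The white vertices cut $\partial\Omega$ into arcs $[w,w')$, each containing one dual vertex. The root next to $a\in\partial\Omega$ is the dual vertex in the same arc as $a$.

Temperley's bijection \cite{KPW} identifies the dimer covers $M$ with this root with the spanning trees $T$ of $\Gamma$ wired outside $\Omega$. Each black vertex is matched along its outgoing edge, in $T$ or in the dual tree oriented towards the root.

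Let $v_f$ be the primal vertex of a face $f$, and let $m_f$ be an interior point of $f$. Let $\gamma_f$ be the branch of $T$ from $v_f$, stopped at the point $\xi_f$ where it hits $\partial\Omega$. With $W(\cdot,m)$ denoting the change of argument about $m$, put
\[
h^a_T(f)=\frac1{2\pi}W\big(\gamma_f\cup[\xi_f,a],m_f\big).
\]
This is a height function of $M$ \cite{KPW,BLR}. That is, if $e$ is oriented from black to white and has faces $f_l,f_r$ on its left and right, then
\begin{equation}\label{eq:grad}
h^a_T(f_l)-h^a_T(f_r)=1_{e\in M}+\tau_a(e),
\end{equation}
where $\tau_a(e)$ depends only on $e$ and the point $a$, and is continuous in $a$ away from these faces. Indeed, if $e$ starts at a primal vertex, the branch passes between $m_{f_l}$ and $m_{f_r}$ along $e$ exactly when $e\in M$. If $e$ starts at a dual vertex, the cycle formed by the two branches surrounds that vertex exactly when $e\in M$.

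Let $T,T'$ be independent uniform spanning trees, and let $M,M'$ be the corresponding covers with roots next to $a,a'$. Define
\begin{equation}\label{eq:H}
H^{a,a'}(f)=h^a_T(f)-h^{a'}_{T'}(f)+\frac1{2\pi}W([a,a'],m_f).
\end{equation}
This is the winding number of a closed curve, and its increment across $e$ is $1_{e\in M}-1_{e\in M'}$. The same rule holds on $\partial\Omega$ if we assign the value $1$ just outside the arc from the first root to the second, and $0$ just outside the remaining boundary. Comparing boundary arcs gives
\begin{equation}\label{eq:mono}
H^{a,a'}(f)=H^{a,a}(f)+1_{\xi'_f\in(a,a']}=H^{a',a'}(f)+1_{\xi_f\in(a,a']}.
\end{equation}
Exchanging $(T,a)$ with $(T',a')$ turns $H^{a,a'}$ into $1-H^{a,a'}$ if $a\ne a'$, and into $-H^{a,a}$ if $a=a'$.

We regard $\{H\ge k\}$ as a union of closed faces and call its components \textbf{clusters}. The components of $M\triangle M'$ are vertex disjoint, so each cluster is connected through edges. A \textbf{circuit with $H\ge k$} in an annulus is a closed curve surrounding the hole and meeting only faces with $H\ge k$.

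Height functions with a given root form a distributive lattice under pointwise maximum and minimum \cite{Propp}. So the pair $(h^a_T,-h^{a'}_{T'})$ satisfies the FKG inequality \cite{FKG}, and increasing events of $H^{a,a'}$ are positively correlated. This remains true conditionally on the values of $h^a_T$ and $h^{a'}_{T'}$ on any set of faces, because the conditioning selects a sublattice.

When the roots differ, $M\triangle M'$ consists of loops and one path joining the roots. Let $R$ be the set of faces on the side of this path corresponding to $[a,a']$. Along the path, $H^{a,a'}$ equals $1$ on the side of $R$ and $0$ on the other side. In particular, a cluster of $\{H^{a,a'}\ge1\}$ is either contained in $R$ or disjoint from it.

\begin{lemma}\label{lem:R}
The set $R$ is an increasing function of $H^{a,a'}$. Moreover, $\P(f\in R)$ is the probability that the walk from $v_f$ leaves $\Omega$ through $(a,a']$.
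\end{lemma}
\begin{proof}
Consider the cluster of $\{H^{a,a'}\ge1\}$ containing the outside of the arc with value $1$. It contains the faces of $R$ along the path. So $f\in R$ exactly when this cluster contains $f$ or separates it from the other arc, and this is an increasing event.

Exchanging $M$ and $M'$ along all loops preserves their joint law, and replaces $H^{a,a'}-1_R$ by its negative. Hence $\P(f\in R)=\E H^{a,a'}(f)$. Now use \eqref{eq:mono}, the identity $\E H^{a,a}(f)=0$, and Wilson's algorithm.
\end{proof}

Compare the computations for the double dimer path in \cite{Ken}.

\subsection{Circle packings of bounded degree}\label{sec:packing}
In this subsection we assume (B). The constants $c,C$ depend only on $\Delta$ and may change from line to line. Let $\delta(p)$ be the largest diameter of a triangle containing $p$.

By the ring lemma \cite{RS}, the angles of the triangles are bounded below and touching triangles have comparable diameters. Consequently there is $c_0>0$ such that $\bar B(p,c_0\delta(p))$ contains at most one vertex of $\Gamma$ and meets only triangles which touch a triangle containing $p$. It follows that
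\begin{equation}\label{eq:ring}
\delta(q)\le C(\delta(p)+|p-q|).
\end{equation}
Call $B(p,s)$ \textbf{small} if $s<c_0\delta(p)$. A small ball meets $O(1)$ faces, at bounded graph distance from one another. If $B(p,s)$ is not small, the triangles meeting it have diameter at most $Cs$.

Let $\bar u$ be the piecewise linear extension of a function $u$ on the vertices of $\Gamma$. On each triangle, $\int|\nabla\bar u|^2$ is comparable to the energy of $u$ on its three edges. We use the classical Loewner estimate (see \cite{Hei}). If a disc $B$ of radius $s$ contains two continua of diameter at least $\eps s$, with $\bar u\le\beta_-$ on one and $\bar u\ge\beta_+>\beta_-$ on the other, then
\begin{equation}\label{eq:loewner}
\int_B|\nabla\bar u|^2\ge c(\eps)(\beta_+-\beta_-)^2 .
\end{equation}
The next lemma is of a standard kind, cf.\ \cite{ABGN}. We prove it because we need a form with no assumption on the mesh.

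\begin{lemma}\label{lem:hit}
Let $V_*$ be a set of vertices which includes all those outside some domain. Suppose that $B(p,s)$ contains a continuum $Z$ of diameter at least $s/4$ such that every triangle meeting $Z$ has a vertex in $V_*$. Start the walk at a vertex $v$ of a triangle meeting $B(p,s)$. With probability at least $c$, it reaches $V_*$ using only edges of triangles that meet $B(p,3s)$.
\end{lemma}
\begin{proof}
Let $\phi>0$ be this probability as a function of the starting vertex. Put $\psi=\log\phi$, and extend $\bar\psi$ by $0$ outside $\D$. On the allowed edges $|\nabla\psi|\le\log\Delta$. Let $\chi$ be a $(2/s)$-Lipschitz cutoff equal to $1$ on $B(p,5s/2)$ and to $0$ outside $B(p,3s)$, so that $\cE(\chi)\le C$. As $\phi$ is superharmonic in $B(p,3s)$,
\[
0\le\cE(\phi,\chi^2/\phi)=\cE(\chi)-\sum_{uu'}\phi(u)\phi(u')\Big(\frac{\chi(u)}{\phi(u)}-\frac{\chi(u')}{\phi(u')}\Big)^2 .
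\]
This bounds the energy of $\psi$ inside $B(p,5s/2)$. Only $O(1)$ triangles meet $B(p,2s)$ without lying in that ball, so $\int_{B(p,2s)}|\nabla\bar\psi|^2\le C$.

We have $\bar\psi\ge-\log\Delta$ on $Z$. If $\phi(v)<1$, the minimum principle gives a curve from $B(p,s)$ to the outside of $B(p,3s)$ on which $\bar\psi\le\psi(v)+\log\Delta$. By \eqref{eq:loewner}, $\psi(v)\ge-C$.
\end{proof}

We use this to steer the walk along spirals. Let $c_1>0$ be a sufficiently small constant, let $\vartheta:\R\to\R$ be $c_1$-Lipschitz, and put $\pi_t=y+e^{t+i\vartheta(t)}$. Suppose that the walk starts at a vertex $\pi_{t_0}$ with $\delta(y)\le c_1e^{t_0}$. Put $t_k=t_0+kc_1/4$ and $B_k=B(\pi_{t_k},c_1e^{t_k})$.

We say that the walk \textbf{follows} $(\pi_t)$ if, until it leaves $\Omega$, it passes for each $k$ in turn from a triangle meeting $B_k$ to one meeting $B_{k+1}$, using only edges of triangles that meet the concentric ball $3B_k$. By Lemma \ref{lem:hit}, each passage has conditional probability at least $c$.

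By \eqref{eq:ring}, the triangles meeting $3B_k$ lie at distance between $ce^{t_k}$ and $Ce^{t_k}$ from $y$, with constants independent of $c_1$. Being convex, they avoid a cone of fixed opening around the direction $y-\pi_{t_k}$. So, for $c_1$ small, a walk following $(\pi_t)$ avoids $B(y,c_1e^{t_0})$ and the opposite spiral $(2y-\pi_t)$. The complement of the latter carries a branch of the argument. Hence any path $\gamma$ in the trace of the walk, going from distance $e^t$ to distance $e^{t'}$ from $y$, satisfies
\begin{equation}\label{eq:spiral}
W(\gamma,y)=\vartheta(t')-\vartheta(t)+O(1).
\end{equation}

For a disc $D$ with $\bar D\subset\D$, let $\Omega(D)$ be the union of the cells meeting $\bar D$, with its holes filled. Two cells that meet share an edge, so this is a domain. If $D=B(y,r)$ is not small, then $\Omega(D)\subset B(y,Cr)$. Part (ii) below is a version of Schramm's finiteness argument \cite{Sch}; see also \cite{BLR}.

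\begin{lemma}\label{lem:wilson}
For all sufficiently small $\eta>0$ the following holds whenever $B(y,\eta r)$ is not small. Wilson's algorithm in $\Omega(B(y,r))$ can be run, starting from the primal vertex of a face containing $y$, so that with probability at least $9/10$:
\begin{enumerate}[(i)]
\item after leaving $B(y,c_1r)$, the first walk visits no vertex of $B(y,\sqrt\eta\,r)$;
\item the further walks used to determine $\gamma_f$, for all faces $f$ meeting $\bar B(y,2\eta r)$, stay in $B(y,\sqrt\eta\,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\phi(v)$ be the probability of reaching $B(y,\sqrt\eta r)$ from $v$ before leaving the domain. A logarithmic test function gives $\cE(\phi)\le C/\log(1/\eta)$. The function $\bar\phi$ vanishes outside $B(y,Cr)$, and is at least $\phi(v)$ on some path from $v$ to $B(y,\sqrt\eta r)$. So \eqref{eq:loewner} gives $\phi(v)^2\le C/\log(1/\eta)$ for $v\notin B(y,c_1r)$. This proves that (i) is likely.

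For (ii), choose $s=C\eta r$ so that all the faces in question lie in $B(y,s)$. Let $V_j$ be a maximal $4^{-j}s$-separated set of vertices in $D_j=B(y,(1+2^{-j})s)$, so that $|V_j|\le C16^j$. Run the algorithm from $V_0,V_1,\dots$ in order. This exhausts the vertices of $B(y,s)$.

Once $V_j$ is in the tree, any other vertex of $D_j$ is within $4^{-j}s$ of a vertex of the tree. By Lemma \ref{lem:hit}, the walk from it has probability at least $c$ of hitting the tree before moving a distance $C4^{-j}s$. Hence a walk from $V_{j+1}$ leaves $D_j$ with probability at most $Ce^{-c2^j}$. Choose $j_0$ so that the resulting union bound over $j\ge j_0$ is below $1/30$.

Each of the boundedly many earlier walks leaves $B(y,\sqrt\eta r)$ before hitting the first branch with probability at most $C\eta^c$, by Lemma \ref{lem:hit} at $c\log(1/\eta)$ successive scales. Now take $\eta$ small.
\end{proof}

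We fix such an $\eta$, with $\eta<\min(c_0c_1,1/10)$.

\section{Height function in infinite volume}

\subsection{Winding and the infinite volume limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Enumerate the vertices of $\Gamma$ and start an independent infinite walk from each. Use these walks to run Wilson's algorithm in every $\Omega_n$, and also rooted at infinity \cite[Chapter 10]{LP}. This gives trees $T_n$ and the wired spanning forest $T$.

Fix a face $f$. Its branches in $T_n$ and $T$ lie in the traces of a fixed finite number of walks. By transience, for each $r<1$ and all large $n$ they agree up to their last visits to $\bar B(0,r)$. By Theorem \ref{thm:walk}, almost surely none of these walks converges to $x$. So we can choose $r$ such that $f\subset B(0,r)$ and the walks avoid the segment from $rx$ to $x$.

Removing $\bar B(0,r)$ from $\Omega_n$ and cutting along the segment from $rx$ to $x_n$ leaves a simply connected set. In it, the remainder of the curve defining $h^{x_n}_{T_n}(f)$ is homotopic to an anticlockwise arc of $\partial B(0,r)$ ending at $rx$, followed by that segment. Hence $h^{x_n}_{T_n}(f)$ converges almost surely. The limit $h^x_T(f)$ is given by the same winding formula, with the infinite branch and an arc of $\partial\D$. By \eqref{eq:grad}, the dimer covers converge as well.
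\end{proof}

Apply this to two independent copies. For a closed arc $I=[x,x']$ with $x\ne x'$, the functions $H^{x_n,x'_n}$ converge to an integer valued function $H^I$, and the functions $H^{x_n,x_n}$ converge to a function $H^x$. By \eqref{eq:mono},
\begin{equation}\label{eq:dom}
H^z\le H^I\qquad\text{almost surely, for each }z\in I.
\end{equation}
Let $R^I_n$ be the set $R$ in $\Omega_n$. The walk eventually stays in one of the two sectors cut out by the radii to $x$ and $x'$, so Lemma \ref{lem:R} gives
\begin{equation}\label{eq:theta}
\P(f\in R^I_n)\to\theta_I(v_f).
\end{equation}

\subsection{Height function percolation}\label{sec:rsw}
In this subsection we assume (B) and prove Theorem \ref{thm:rsw}. Both covers have the same root $a$, and $H=H^{a,a}$. All marked points and centres of discs are taken in the interiors of faces. For a disc $D=B(z,r)$ with $\bar D\subset\D$, write $\P_D$ for the law in $\Omega(D)$, where $a$ is the first boundary point vertically below $z$.

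The first lemma uses Kenyon's determinant with unipotent monodromies, a choice also made by Dub\'edat \cite{Dub}.

\begin{lemma}\label{lem:loops}
Let $y_1,y_2\in B(z,r/2)$ satisfy $|y_1-y_2|\ge\eta r/2$. The number $N$ of loops surrounding both points satisfies $\P_D(N\ge m)\le C^m/m!$ for all $m\ge1$.
\end{lemma}
\begin{proof}
Write $\Omega=\Omega(D)$. If $D$ is small, then $y_1$ is at bounded graph distance from $\partial\Omega$, so $N\le C$. Assume that $D$ is not small and rescale so that $r=1$.

Choose thin sectors $\Sigma_1,\Sigma_2$ with apexes $y_1,y_2$, pointing away from each other in opposite directions within $\pi/6$ of the horizontal. For a constant $\sigma\in(0,1/4)$ we can arrange that their opening is $\sigma$, that $\dist(\Sigma_1,\Sigma_2)\ge3\sigma$, and that $y_{3-i}$ is joined to $a$ by a curve in $\Omega$ at distance at least $3\sigma$ from $\Sigma_i$. A \emph{cut} from $y_i$ is a ray in $\Sigma_i$ stopped on first hitting $\partial\Omega$. Choose the two cuts independently, with uniform directions. Let $A_i$ be the set of edges of $G\cap\Omega$, with the root removed, which the $i$th cut meets.

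\emph{Step 1: a determinant.} Orient the primal edges arbitrarily, and the dual edges by an anticlockwise turn. Let $K(w,b)$ be the signed incidence matrix between edges $w$ and the primal and dual vertices $b$, omitting the wired vertex and the root. This is a Kasteleyn matrix, and $K^TK$ is the direct sum of the primal and dual Laplacians. So $K^{-1}(b,\cdot)$ is the unit current flow from $b$ to the wired vertex if $b$ is primal, and to the root if $b$ is dual.

Kenyon's theorem \cite{Ken} (see also \cite{DKS}) says that if each entry of $K$ is multiplied by a matrix in $SL_2$, then the resulting block matrix has determinant
\[
(\det K)^2\;\E\prod_{\text{loops}}\tfrac12\tr(\text{monodromy}).
\]
Put $\left(\begin{smallmatrix}1&\pm t\\0&1\end{smallmatrix}\right)$ on $A_1$ and $\left(\begin{smallmatrix}1&0\\\pm t&1\end{smallmatrix}\right)$ on $A_2$, with signs given by the direction of crossing. A simple loop surrounding at most one of $y_1,y_2$ has trace $2$. With suitable orientations of the cuts, a loop surrounding both has trace $2+t^2$. Taking a Schur complement gives
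\[
\E(1+t^2/2)^N=\det(1-t^2Y_1Y_2).
\]
Here $Y_1$ is indexed by $A_1\times A_2$ and $Y_2$ by $A_2\times A_1$. Writing $b_e,w_e$ for the ends of $e$,
\begin{equation}\label{eq:entries}
|Y_i(e,e')|\le|K^{-1}(b_e,w_{e'})|+1_{e=e'}.
\end{equation}
The last term accounts for an edge lying in both cuts. We subdivide such an edge into three, which preserves the model, and put the two matrices on its outer thirds.

The $m$th coefficient of the determinant is at most $\|Y_1Y_2\|_1^m/m!$ in absolute value, where $\|\cdot\|_1$ is the trace norm. For any positive weights $\lambda_i$ on $A_i$, we may replace $Y_i$ by $\tilde Y_i(e,e')=(\lambda_i(e)/\lambda_{3-i}(e'))^{1/2}Y_i(e,e')$ without changing the determinant. Thus
\begin{equation}\label{eq:HS}
\P_D(N\ge m)\le\E\binom Nm\le\frac{(2\|\tilde Y_1\|_{HS}\|\tilde Y_2\|_{HS})^m}{m!}.
\end{equation}

\emph{Step 2: energy of the currents.} Let $U$ be the component containing $y_2$ of the set $\{p\in\Omega:\dist(p,\Sigma_2)\le\sigma\}$. For $S\subset\Omega$ let $E_b(S)$ be the sum of $K^{-1}(b,w)^2$ over the white vertices of the faces of $\Omega$ meeting $S$. Let $b$ be the black end of an edge met by some cut from $y_1$. We claim that, for some constant $\alpha\in(0,1)$,
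\begin{equation}\label{eq:energy}
E_b(U)\le C,\qquad E_b(B(y_2,s))\le Cs^{2\alpha}\quad\text{for }\delta(y_2)\le s\le\sigma .
\end{equation}

Let $u$ be the potential of the current, on the primal or dual graph as appropriate. Let $\beta_-\le\beta_+$ be its extreme values on the edges counted in $E_b(U)$, and put $L=\beta_+-\beta_-$. By \eqref{eq:flux}, $E_b(U)\le L$. Extend $(u\vee\beta_-)\wedge\beta_+$ to the other vertices of $G\cap\Omega$ by local averages, and then piecewise linearly to a function $\tilde u$ on $\Omega$. Then $\int_\Omega|\nabla\tilde u|^2\le CL$.

Let $U'$ be the connected set formed by all cuts from $y_1$ and the chosen curve from $y_1$ to $a$. By the maximum principle and $|\nabla u|\le1$, a curve passing through $b$ joins $U$ to $U'$ with $\tilde u\ge\beta_+-C$. Another curve joins $U$ to $a\in U'$ with $\tilde u\le\beta_-+C$; in the primal case it ends by running along $\partial\Omega$.

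Since $\Omega$ is a topological disc, for each $s\in(\sigma,2\sigma)$ a single component of $\{p\in\Omega:\dist(p,\Sigma_2)=s\}$ separates $U$ from $U'$. It meets both curves. Integrating along it and then over $s$,
\[
\sigma(L-2C)\le\int_\Omega|\nabla\tilde u|\le C\sqrt L .
\]
So $L\le C$, which is the first bound.

The second bound follows from the first unless $s$, and hence $\delta(y_2)$, is below a small constant. In that case \eqref{eq:ring} shows that $b$ does not lie on a triangle meeting $B(y_2,c)$. There the identity $K^{-1}K=1$ says that $K^{-1}(b,\cdot)$ is the gradient of a harmonic function $\phi$ on $\Gamma$.

Let $\chi$ be a cutoff equal to $1$ on $B(y_2,Cs)$ and to $0$ outside $B(y_2,2Cs)$. By \eqref{eq:ring}, the triangles on which it varies lie in an annulus $O=B(y_2,C's)\setminus B(y_2,s)$. Let $\phi_O$ be the mean of $\bar\phi$ on $O$. The identity $\cE(\phi,\chi(\phi-\phi_O))=0$ and the Poincar\'e inequality on $O$ give
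\[
\int_{B(y_2,s)}|\nabla\bar\phi|^2\le\frac Cs\int_O|\nabla\bar\phi|\,|\bar\phi-\phi_O|\le C\int_O|\nabla\bar\phi|^2 .
\]
So the energy in $B(y_2,s)$ is at most $C/(C+1)$ times the energy in $B(y_2,C's)$. Iteration proves \eqref{eq:energy}.

\emph{Step 3: averaging over the cuts.} Let $\ell_e$ be the length of $e$, and put $d_i(e)=\dist(e,y_i)+\delta(y_i)$. Then $\ell_e\le Cd_i(e)$, and $e\in A_i$ with probability at most $C\ell_e/d_i(e)$. Take $\lambda_i(e)=\ell_ed_i(e)^{\alpha-1}$.

An edge lying in both cuts has length at least $\sigma$. There are $O(1)$ of these, so the last term of \eqref{eq:entries} contributes $O(1)$. The mean of $\|\tilde Y_1\|_{HS}^2$ is therefore at most
\[
C+C\sum_e\ell_e^2d_1(e)^{\alpha-2}\sum_{e'}d_2(e')^{-\alpha}K^{-1}(b_e,w_{e'})^2,
\]
where $e$ and $e'$ range over the edges which can belong to $A_1$ and $A_2$. The inner sum is bounded, by \eqref{eq:energy} and a dyadic decomposition. The outer sum is at most $C\int_{B(z,C)}|p-y_1|^{\alpha-2}\,dp\le C$. The same holds for $\tilde Y_2$. So some choice of cuts makes both norms bounded, and \eqref{eq:HS} finishes the proof.
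\end{proof}

Write $A(y,r)=\bar B(y,2\eta r)\setminus B(y,\eta r)$. For an integer $m\ge1$, call $D=B(y,r)$ \textbf{$m$-good} if, with $\P_D$-probability at least $1/2$, the annulus $A(y,r)$ contains both a circuit with $H>-m$ and a circuit with $H<m$.

\begin{lemma}\label{lem:shift}
There is a constant $C_1$ with the following property. Suppose that $D=B(y,r)$ is $m$-good and $B(y,\eta r)$ is not small. Let $\Omega\ni y$ be a domain, with any root, such that $d=\dist(y,\partial\Omega)\ge e^{C_1m}r$. Then in $\Omega$, with probability at least $(r/d)^{C_1}$, the annulus $A(y,r)$ contains a circuit with $H\ge m$.
\end{lemma}
\begin{proof}
Sample the two trees in $\Omega(D)$ as in Lemma \ref{lem:wilson}, and call their height difference $H_D$. With probability at least $3/10$, both circuits exist and (i) and (ii) hold for both trees. We work on this event.

Sample the trees in $\Omega$ with the same walks, continued until they stop, and call their height difference $H_\Omega$. Let $\ell$ be a segment from $y$ to a nearest point of $\partial\Omega$.

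We ask the continuation of the first walk of the first tree to follow a spiral $(\pi_t)$, in the sense of Section \ref{sec:packing}, until it leaves $\Omega$. The spiral is radial up to distance $C_2r$ from $y$. It then turns anticlockwise through an angle in $[2\pi j,2\pi(j+1))$, and runs in the direction of $\ell$ from distance $d/C_2$ on. We ask the same in the second tree, with $j'$ in place of $j$. For $C_1$ large there is room to do this whenever $0\le j,j'\le2m+C$. There are $O(\log(d/r))$ passages, so the conditional probability is at least $(r/d)^C$.

Choose $C_2$ so large that, after their initial radial stages, the walks cannot touch the old branches. In the first tree, the new branch $\gamma$ then consists of an initial segment $\gamma_0$ of the old one, followed by a path $\gamma_1$ whose edges the continuation traverses in order. The segment $\gamma_0$ is determined at the end of the radial stage. The same holds for the branch $\gamma'$ in the second tree.

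The continuations avoid $B(y,c_1r)$. So by (i), the old and new branches agree in $B(y,\sqrt\eta r)$, and their vertices there belong to the surviving segments. By (ii), the branches from all faces meeting $\bar B(y,2\eta r)$ merge into these segments in the same way in both domains. On these faces, $H_\Omega-H_D$ is thus the winding number of one fixed cycle, which avoids a ball containing all of them. So it is constant there.

Write $\gamma\cdot\ell$ for the signed number of anticlockwise crossings of $\ell$. At the face containing $y$, \eqref{eq:H} gives $H_\Omega=\gamma\cdot\ell-\gamma'\cdot\ell+O(1)$, since an arc of $\partial\Omega$ passes the tip of $\ell$ at most once. By \eqref{eq:spiral}, the path $\gamma_1$ makes $j+O(1)$ signed crossings before it first leaves $B(y,d)$. Afterwards it stays at distance at least $cd$ from $y$. By \eqref{eq:spiral} again, its winding between any two later visits to $\ell$ is bounded, so the later crossings add $O(1)$. Therefore
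\[
H_\Omega=H_D+S+j-j'+O(1)\qquad\text{on }\bar B(y,2\eta r),
\]
where the integer $S$ is known at the end of the two radial stages.

We may choose $j,j'$ at that moment. If $S\ge0$, take $(j,j')=(2m+C,0)$, which gives a circuit with $H_\Omega\ge m$. If $S<0$, take $(j,j')=(0,2m+C)$, which gives a circuit with $H_\Omega\le-m$. One of these circuits thus exists with probability at least $\frac3{10}(r/d)^C$. The lemma follows because $H_\Omega$ and $-H_\Omega$ have the same law.
\end{proof}

\begin{prop}\label{prop:good}
There is $m$, depending only on $\Delta$, such that every disc $D$ with $\bar D\subset\D$ is $m$-good.
\end{prop}
\begin{proof}
On a small disc $|H|\le C$, so small discs are $m$-good for large $m$. Put $\Lambda=2e^{C_1m}$. Let $D=B(z,r)$ be a disc which is not small, and suppose that all the discs $B(y,r/\Lambda)$ with $|y-z|\le3\eta r$ are $m$-good. We show that $D$ is $m$-good.

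Cover each boundary circle of $A(z,r)$ by at most $C\Lambda$ balls $B(y,\eta r/\Lambda)$. To each ball we attach $O(1)$ marked points and an increasing event.
\begin{itemize}
\item If the ball is small, mark a point of it in each face that it meets, and take the sure event.
\item Otherwise mark $y$, and take the event that $A(y,r/\Lambda)$ contains a circuit with $H\ge m$. Since $r/2\le\dist(y,\partial\Omega(D))\le Cr$, Lemma \ref{lem:shift} shows that this has probability at least $(C\Lambda)^{-C_1}$.
\end{itemize}

Fix one ball from each cover. Suppose that a cluster of $\{H\ge m\}$ meets both, and that the two attached events occur. The cluster crosses the circuits in question, so it contains or surrounds a marked point of each ball. For $1\le k\le m$, the outer boundary of the cluster of $\{H\ge k\}$ containing it is a loop around both points, and these $m$ loops are distinct. By FKG, Lemma \ref{lem:loops} and a union bound,
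\[
\P_D\big(\{H\ge m\}\text{ crosses }A(z,r)\big)\le C\Lambda^2(C\Lambda)^{2C_1}\frac{C^m}{m!}.
\]
As $\Lambda$ is only exponential in $m$, we can fix $m$ so that this is at most $1/4$. The same bound holds for $\{H\le-m\}$. If neither set crosses the annulus, both required circuits exist. So $D$ is $m$-good.

A disc $D$ which is not $m$-good would therefore give an infinite sequence of such discs, with radii $r\Lambda^{-k}$ and centres in $\bar D$. Since $\delta$ is bounded below on $\bar D$, these discs are eventually small, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rsw}]
Take $m$ from Proposition \ref{prop:good}, put $\kappa=\eta e^{-C_1m}$, and apply Lemma \ref{lem:shift} with $r=e^{-C_1m}d$.
\end{proof}

The proof only requires that $B(y,\kappa d)$ is not small. By \eqref{eq:mono}, the conclusion also holds for $H^{a,a'}$.

\section{Double dimers}
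From now on we assume (B) or (R), and constants may depend on $\Gamma$. Arcs $I\subset\partial\D$ are closed and have distinct endpoints.

\subsection{Cutsets and harmonic measure}

\begin{prop}\label{prop:blocks}
There are a vertex $o$ and a locally finite family of finite sets of faces, called blocks, whose diameters tend to zero towards $\partial\D$, with the following properties. Each block $Q$ has a distinguished primal vertex $v_Q$ on one of its faces, and we write $g(Q)=g(o,v_Q)$.
\begin{enumerate}[a.]
\item For every arc $I$ and block $Q$, $\limsup_n\P(Q\cap R^I_n\ne\emptyset)\le C\theta_I(v_Q)$.
\item There are finite sets $S_k$ of blocks with $\sup_k\sum_{Q\in S_k}g(Q)<\infty$ and $\max_{Q\in S_k}g(Q)\to0$, such that every infinite simple path of faces meets a block of $S_k$ for all large $k$.
\item Each point of a dense subset of $\partial\D$ is the limit of a simple curve in $\D$ such that the faces meeting the curve are covered by blocks with $\sum g(Q)<\infty$.
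\end{enumerate}
\end{prop}
\begin{proof}
Write $g=g(o,\cdot)$.

\emph{Case (B).} Take any $o$. Cover $\D$ with bounded overlap by balls $B(y,\kappa(1-|y|)/2)$. A block is the set of faces meeting one of these balls, and $v_Q$ minimizes $g$ among their primal vertices.

Let $d_n=\dist(y,\partial\Omega_n)$, which exceeds $(1-|y|)/2$ for large $n$. If $B(y,\kappa d_n)$ is small, then $Q$ has $O(1)$ faces, with comparable values of $\theta_I$, and a union bound with \eqref{eq:theta} gives part a. Otherwise, Theorem \ref{thm:rsw} gives with probability at least $c$ a circuit with $H^{x_n,x'_n}\ge1$ around this ball. The path joining the roots cannot cross the circuit. So if $Q$ also meets $R^I_n$, then $Q\subset R^I_n$. By FKG and Lemma \ref{lem:R},
\[
c\,\P(Q\cap R^I_n\ne\emptyset)\le\P(Q\subset R^I_n),
\]
and part a follows from \eqref{eq:theta}.

Since $g$ is superharmonic, it is at least $g(Q)/\Delta$ at all vertices of the triangles meeting the ball of $Q$. Apply Hardy's inequality $\int_\D\bar u^2(1-|p|)^{-2}\,dp\le C\int_\D|\nabla\bar u|^2$ to $u=g_n(o,\cdot)\wedge t$. Using \eqref{eq:flux} and letting $n\to\infty$,
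\[
\sum_Q(g(Q)\wedge t)^2\le Ct .
\]
So at most $Ck$ blocks have $g(Q)\ge1/k$. Let $S_k$ consist of the other blocks whose balls meet one of their balls. Then $|S_k|\le Ck$, which gives part b. By Cauchy--Schwarz, the sum over all blocks of $g(Q)$ times the radius of its ball is finite. So almost every radius of $\D$ satisfies part c.

\emph{Case (R).} The blocks are single faces, so part a is \eqref{eq:theta}. By mass transport, the symmetry of the Green function, \eqref{eq:cheeger} and \eqref{eq:flux},
\[
\mathbf E\Big[1_{\rho\in\omega}\sum_v\deg(v)^2(g(\rho,v)\wedge t)^2\Big]
=\mathbf E\Big[\deg(\rho)^2\sum_{v\in\omega}(g(\rho,v)\wedge t)^2\Big]\le Ct .
\]
Use this with $t=1$, and with $t=1/k$ together with Fatou's lemma. Almost surely, every $o\in\omega$ then satisfies
\[
\sum_v\deg(v)^2g(v)^2<\infty,\qquad\liminf_{k\to\infty}\frac1k\sum_{v:\,g(v)\ge1/k}\deg v<\infty .
\]
Fix such an $o$. Let $S_k$ be the set of faces $f$ with $g(v_f)<1/k$ that are adjacent to a face $f'$ with $g(v_{f'})\ge1/k$. Then $|S_k|\le2\sum_{g(v)\ge1/k}\deg v$, so a subsequence satisfies part b.

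Finally, $\E_o\sum_n\deg(X_n)g(X_n)=\sum_v\deg(v)^2g(v)^2$ is finite. So the loop erasure of almost every walk from $o$ is a curve as in part c. The limits of these curves are dense by Theorem \ref{thm:walk}.
\end{proof}

To combine parts a and b we need a boundary Harnack estimate. For bounded degrees, compare \cite{ABGN}.

\begin{lemma}\label{lem:harnack}
For every arc $I$ and every $p\in\partial\D\setminus I$, there are a disc $U$ centred at $p$ and a constant $C_{I,p}$ such that $\theta_I(v)\le C_{I,p}\,g(o,v)$ for all vertices $v\in U$.
\end{lemma}
\begin{proof}
Let $\zeta(v)$ and $r_h(v)$ be the hyperbolic centre and radius of the circle of $v$. We first show that $\cE(\zeta)<\infty$. Under (B) this holds because the circles have finite total area.

Under (R), put $\varphi_w(z)=(z-w)/(1-\bar wz)$ and $d\nu(w)=(1-|w|^2)^{-2}\,d\mathrm{Area}(w)$. Expanding in powers of $\bar w$,
\[
\int_\D|\varphi_w(z)-\varphi_w(z')|^2d\nu(w)=\pi\sum_{n\ge1}\frac{|z^n-z'^n|^2}n=2\pi\log\cosh\frac{d_{\rm hyp}(z,z')}2\le\pi d_{\rm hyp}(z,z').
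\]
Let $F(u,v)$ be the $\nu$-integral of $\sum_{v'\sim v}|\varphi_w(\zeta(v))-\varphi_w(\zeta(v'))|^2$ over $w$ in the disc of $u$. This is M\"obius invariant, so by rigidity \cite{Sch91} it depends only on $(\Gamma,u,v)$.

Centring a circle at $0$ shows that it needs at least $ce^{r_h(v)}$ neighbours, so $r_h(v)\le C\deg v$. By mass transport,
\[
\mathbf E\sum_vF(\rho,v)\le\pi\,\mathbf E\sum_{v\sim\rho}(r_h(\rho)+r_h(v))\le C\,\mathbf E\deg(\rho)^2<\infty .
\]
Thus $\cE(\varphi_w\circ\zeta)<\infty$ for some $w$. As $\varphi_w$ is bi-Lipschitz on $\D$, we get $\cE(\zeta)<\infty$.

Let $J_1,J_2$ be the components of $\partial\D\setminus(I\cup\{p\})$. By Theorem \ref{thm:walk}, there are $\eps>0$, a disc $U$ centred at $p$ and a disjoint connected neighbourhood $U_I$ of $I$ in $\bar\D$ with the following property. For $i=1,2$, with probability at least $2\eps$ the trace of the walk from $o$ avoids $U\cup U_I$ and converges to a point of $J_i$.

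Let $v\in U$ and $\lambda=g(o,v)/\eps$. The supermartingale $g(X_n,v)$ exceeds $\lambda$ with probability at most $\eps$. So there is a path from $J_1$ to $J_2$, avoiding $U\cup U_I$, on which $g(\cdot,v)\le\lambda$. It separates $U_I$ from $v$, and therefore $g(\cdot,v)\le\lambda$ on $U_I$.

Let $\chi\ge0$ be the composition of $\zeta$ with a Lipschitz function which equals $1$ on $I$. Choose its support so close to $I$ that the vertices with $\chi\ne0$, and their neighbours, lie in $U_I$. Then $\cE(\chi)<\infty$. Put $u=g_n(\cdot,v)$ and $\Xi=\sum_e|\nabla u||\nabla(\chi^2)|$, and let $\langle\cdot\rangle$ denote the average over the ends of an edge.

From $\cE(u,\chi^2u)=0$ we obtain $\sum_e\langle\chi^2\rangle|\nabla u|^2\le\lambda\Xi$. Cauchy--Schwarz then gives $\Xi^2\le4\lambda\Xi\,\cE(\chi)$. If $\tau_n$ is the exit time of $\Omega_n$, it follows that
\[
\E_v\,\chi(X_{\tau_n})^2=-\cE(u,\chi^2)\le\Xi\le4\lambda\cE(\chi).
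\]
Letting $n\to\infty$ gives $\theta_I(v)\le4\cE(\chi)g(o,v)/\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix an arc $I=[x,x']$. Call an event \emph{locally increasing} if it is an increasing union of increasing events, each of which depends on finitely many values of $H^I$.

\begin{lemma}\label{lem:extinct}
For each $k$, let $(E_{k,i})_i$ be a finite family of locally increasing events. Suppose that $\sup_k\sum_i\P(E_{k,i})<\infty$ and $\max_i\P(E_{k,i})\to0$. Then the event $\cA$ that $\bigcup_iE_{k,i}$ occurs for all large $k$ has probability zero.
\end{lemma}
\begin{proof}
Enumerate the faces, and let $\cF_j$ be generated by the values of $h^x_T$ and $h^{x'}_{T'}$ on the first $j$ of them. Each value lies in a deterministic translate of $\mathbb Z$, which is the limit of the corresponding translates in $\Omega_n$. So $\cF_j$ is atomic, and the conditional FKG inequality of Section \ref{sec:height} passes to the limit on each atom. It holds first for local events, and then for locally increasing events by monotone convergence.

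On each atom, $\max_i\P(E_{k,i}\mid\cF_j)\to0$ as $k\to\infty$. Therefore
\[
\P(\cA^c\mid\cF_j)\ge\limsup_k\prod_i\big(1-\P(E_{k,i}\mid\cF_j)\big)\ge e^{-2Z_j},
\qquad Z_j=\liminf_k\sum_i\P(E_{k,i}\mid\cF_j).
\]
By L\'evy's zero-one law, the left side tends to $0$ almost surely on $\cA$, so $Z_j\to\infty$ there. On the other hand, $\sup_j\E Z_j<\infty$ by Fatou's lemma. A second use of Fatou's lemma gives $\P(\cA)=0$.
\end{proof}

\begin{prop}\label{prop:notouch}
Almost surely, no cluster of $\{H^I\ge1\}$ accumulates at a point of $\partial\D\setminus I$, and no cluster of $\{H^I\le0\}$ accumulates at an interior point of $I$.
\end{prop}
\begin{proof}
The second statement follows from the first by exchanging the two covers. Fix a face $f$, and let $\cC$ be its cluster in $\{H^I\ge1\}$, which may be empty.

In $\Omega_n$, if $f\in R^I_n$ and the positive cluster of $f$ meets a block $Q$, then $R^I_n$ meets $Q$. Both conditions are increasing. By FKG, \eqref{eq:theta} and Proposition \ref{prop:blocks}a,
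\[
\theta_I(v_f)\,\P(\cC\cap Q\ne\emptyset)\le C\theta_I(v_Q).
\]
Fix $p\in\partial\D\setminus I$ and take $U$ from Lemma \ref{lem:harnack}. Since $\theta_I(v_f)>0$,
\begin{equation}\label{eq:onepoint}
\P(\cC\cap Q\ne\emptyset)\le C_{f,I,p}\,g(Q)\qquad\text{whenever }v_Q\in U .
\end{equation}

Join the final parts of two curves from Proposition \ref{prop:blocks}c, ending on either side of $p$. This gives a crosscut of $\D$ which cuts off a neighbourhood $U'$ of $p$ in $\bar\D$, and we may take the closure of $U'$ to lie in $U$. By \eqref{eq:onepoint} and the Borel--Cantelli lemma, only finitely many faces of $\cC$ meet the crosscut.

So if $\cC$ has infinitely many faces in $U'$, it contains an infinite simple path in $U'$. It then meets, for all large $k$, a block $Q\in S_k$ with $v_Q\in U$. By \eqref{eq:onepoint} and Proposition \ref{prop:blocks}b, the events $\{\cC\cap Q\ne\emptyset\}$ for these blocks satisfy the hypotheses of Lemma \ref{lem:extinct}. Hence $\cC$ almost surely has finitely many faces in $U'$. Countably many such neighbourhoods cover $\partial\D\setminus I$.
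\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an arc $I$, let $R$ be a subsequential limit in law of $R^I_n$, taken jointly with the trees and their heights. Then $\P(f\in R)=\theta_I(v_f)$. The boundary of $R$ in $\D$ is a local limit of simple paths whose endpoints leave every compact set. So it is a disjoint union of bi-infinite double dimer paths, with $H^I=1$ on the side of $R$ and $H^I=0$ on the other side. We record two almost sure properties.
\begin{enumerate}[(i)]
\item Each end of each of these paths converges to an endpoint of $I$. Indeed, Proposition \ref{prop:notouch}, applied to its two sides, shows that it accumulates nowhere else, and its set of accumulation points is connected.
\item A fixed curve from Proposition \ref{prop:blocks}c eventually stays in $R$ if it ends in the interior of $I$, and eventually stays outside $R$ if it ends outside $I$. This follows from Proposition \ref{prop:blocks}a, Lemma \ref{lem:harnack} and the Borel--Cantelli lemma, applied to $I$ and to the complementary arc.
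\end{enumerate}

For part b, take $I=[x,x']$. Join a curve ending in the interior of $I$ to a curve ending outside $I$, both as in (ii), and put the result in general position. It crosses $\partial R$ a finite, odd number of times. So it crosses some component of $\partial R$ an odd number of times, and this component separates the two limit points. By (i), it runs from $x$ to $x'$.

For part a, fix $x$ and a face $f$, and let $\cC$ be the cluster of $f$ in $\{H^x\ge1\}$. Apply \eqref{eq:dom} and Proposition \ref{prop:notouch} to a sequence of arcs shrinking to $x$. This shows that $\cC$ can accumulate only at $x$.

Let $I$ contain $x$ in its interior, and suppose that $\cC$ is infinite and $f\notin R$. By \eqref{eq:dom} we have $H^I\ge1$ on $\cC$. So $\cC$ cannot cross $\partial R$, and it contains a curve outside $R$ which converges to $x$. Join this curve to one as in (ii) which ends at an interior point $q$ of $I$. As before, some component of $\partial R$ is crossed an odd number of times. But by (i), that component avoids a neighbourhood of the subarc of $I$ between $x$ and $q$. So both ends of the curve lie on the same side of it, which is a contradiction. Therefore
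\[
\P(\cC\text{ is infinite})\le\P(f\in R)=\theta_I(v_f).
\]
Harmonic measure has no atoms, so the right side tends to $0$ as $I$ shrinks to $x$.

Thus all clusters of $\{H^x\ge1\}$ are almost surely finite, and by symmetry so are those of $\{H^x\le-1\}$. Along a bi-infinite path of $M\triangle M'$, the function $H^x$ is constant on each side, and the two values differ. One of them is nonzero, which would give an infinite cluster. So there is no such path.
\end{proof}

\section{Extensions and open questions}\label{sec:open}
We have not settled \cite[Conjecture 5.1]{Ray} for reversible triangulations of infinite mean degree, nor for deterministic triangulations of unbounded degree. The moment condition in (R) is the one under which \cite{AHNR} proves convergence of the walk. For deterministic triangulations of unbounded degree, the walk may fail to converge or may have an atomic exit measure \cite{AHNR}, so even the definition of $\mu^x$ needs care.

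\begin{question}
Let $\Gamma$ be any CP hyperbolic triangulation, and let $\mu$ be a subsequential limit of the uniform dimer measures on rooted domains exhausting $\D$. Do two independent samples of $\mu$ differ only along finite loops?
\end{question}

Our arguments control only monotone events, so they do not count the paths in Theorem \ref{thm:main}b.

\begin{question}
Under (B) or (R), is the bi-infinite path unique when $x\ne x'$?
\end{question}

\end{document}
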